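\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{dem}{\noindent\textit{Proof:} }{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TL}{\mathbb{TL}}
\newcommand{\JW}{\mathbf{JW}}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\zz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\ii}{\mathbf i}
\newcommand{\s}{\mathfrak s}
\newcommand{\T}{\mathfrak t}
\newcommand{\U}{\mathfrak u}
\newcommand{\W}{\mathfrak w}
\newcommand{\HH}{\mathcal H}
\newcommand{\std}{\operatorname{Std}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{Seminormal forms and a Frobenius isomorphism\\ for generalized Temperley-Lieb algebras}
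\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_n(v)$ be the $N$-column quotient of the Hecke algebra of $\mathfrak S_n$, over a generically semisimple local base in whose residue field $v$ has quantum characteristic $\ell\ge2$. We first show that cabling, truncated by class idempotents, identifies $A_m(v^\ell)$ with a corner algebra of $A_n(v)$, where $n=(\ell-1)\binom N2+\ell m$. The isomorphism preserves Young's seminormal form and extends to a Morita equivalence with a quotient of a Schur algebra.

We then use it to construct primitive idempotents. For $N=2$ this extends the KLR-interpretation of the $p$-Jones-Wenzl idempotent, proved by Orme\~no Bast\'ias and Ryom-Hansen for loop parameter $2$ and odd $p$, to every parameter and characteristic. For $N\ge3$ we obtain the corresponding recursion above the Steinberg weight, and show that the literal analogue for the trivial module is false.
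\end{abstract}

\section{Introduction}
The $p$-Jones-Wenzl idempotent of Burrull, Libedinsky and Sentinelli \cite{BLS} cuts out the projective cover of the trivial module of the Temperley-Lieb algebra $\TL_n$. Orme\~no Bast\'ias and Ryom-Hansen \cite{OR} explained its recursive shape through \emph{seminormal forms}. For loop parameter $2$ and odd $p$ they used KLR `diamonds' to embed a smaller Temperley-Lieb algebra in $\TL_n$ over $\Z_{(p)}$. Their main result, \cite[Theorem 6.12]{OR}, says that a chain of these embeddings takes an ordinary Jones-Wenzl idempotent to the $p$-Jones-Wenzl idempotent. They expected a version for every loop parameter. We prove it, in every characteristic, and show that their embedding comes from an isomorphism that exists for any number of columns.

\medskip
Let $\OO$ be a local domain with a unit $v$ such that all quantum integers $[d]$, $d>0$, are nonzero, and let $[\ell]$ be the first one that is not invertible. Let $A_n(v)$ be the quotient of the Hecke algebra belonging to diagrams with at most $N$ columns, so that $N=2$ gives $\TL_n$. Put $n=(\ell-1)\binom N2+\ell m$. Our first main result, Theorem \ref{iso}, is an isomorphism of $\OO$-algebras
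\begin{equation}\label{intro}
\operatorname{Mat}_d(\OO)\otimes A_m(v^\ell)\;\cong\;\ee A_n(v)\ee .
\end{equation}
Here $\ee$ is a sum of class idempotents, and $d$ is the number of standard tableaux of the Steinberg shape $\kappa=(\ell-1)(N-1,\ldots,1,0)$. The generators go to diamonds, which turn out to be truncated cablings, and seminormal basis vectors go to seminormal basis vectors without any correction factor. There is no condition on $N$, $\ell$ or the residue characteristic. Theorem \ref{schur} describes the whole Steinberg component of $A_n(v)$: it is Morita equivalent over $\OO$ to the $N$-column quotient of the Schur algebra with parameter $v^\ell$.

\medskip
Our second main result, Theorem \ref{main}, iterates \eqref{intro} to construct primitive idempotents for every $N$. For $N=2$ it produces the $(\ell,p)$-Jones-Wenzl idempotent of \cite{MS,STWZ}, see Theorem \ref{JW}. We also take up the two questions in \cite[Remarks 6.5 and 6.6]{OR}: over $\mathbb F_p$ the image of the KLR embedding is the degree zero part of the truncated algebra, and on the generators it agrees with cabling after truncation.

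\medskip
For $N\ge3$ there are limits. Theorem \ref{main} requires the digits of the weight to be narrow. For arbitrary digits, Theorem \ref{general} gives a less explicit idempotent, which is primitive exactly when Donkin's tensor product formula holds. We construct nothing new for weights $\lambda$ with $\lambda-\kappa$ not dominant. In fact Theorem \ref{counter} shows that for $N\ge 3$ the primitive idempotent of the trivial module need not be a sum of seminormal idempotents.

\medskip
Several related results are known over a field. Tensoring a Frobenius twist with the Steinberg module is an equivalence onto the Steinberg component \cite{An}, and Erdmann \cite{Er} used this operation to compare decomposition numbers of general linear and symmetric groups. Theorems \ref{iso} and \ref{schur} are explicit lifts of this picture to rings such as $\Z_{(p)}$, where the Frobenius twist is not available. The tilting characters that occur below are known \cite{Do}. Diamonds appear in \cite{KMR,LP}, and the degree zero subalgebra they generate in the blob algebra is studied in \cite{HMP}. Evseev \cite{Ev} proved a truncation theorem of the same shape as \eqref{intro} for RoCK blocks. Our residue sequences for Theorem \ref{schur} are modelled on the Gelfand-Graev words of \cite{KM}. The use of seminormal forms in integral KLR theory is due to Hu and Mathas \cite{HM}, and the idea of evaluating diamonds in this way comes from \cite{OR}.

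\medskip
Section \ref{basic} fixes notation. Sections \ref{sep} and \ref{unsep} prepare the seminormal and integral tools. Section \ref{semi} proves the isomorphism and the Morita equivalence, section \ref{prim} constructs the idempotents, and section \ref{triv} treats the trivial module.

\section{Basic notions}\label{basic}
Let $\OO$ be a local domain with maximal ideal $\m$, fraction field $K$, and residue field $\Bbbk$ of characteristic $p\ge0$. Fix $v\in\OO^\times$ such that $[d]=v^{d-1}+v^{d-3}+\cdots+v^{1-d}\ne0$ for all $d>0$, and put $[-d]=-[d]$. Let $\ell\geq 2$ be minimal with $[\ell]\in\m$, assumed finite. Then $[d]\in\m$ if and only if $\ell\mid d$. The setting of \cite{OR} is $\OO=\Z_{(p)}$, $v=1$. A field $\Bbbk$ with parameter $\xi$ is reached through $\OO=\Bbbk[v]_{(v-\xi)}$.

A prime on a symbol means that $v$ has been replaced by $v^\ell$. Thus $[d]'=[\ell d]/[\ell]\equiv\pm d \bmod\m$. So $\ell'=p$ if $p>0$, and we put $\ell'=\infty$ if $p=0$.

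\medskip
Fix $N\ge2$. A \emph{weight} is a sequence of integers $\lambda=(\lambda_1\ge\cdots\ge\lambda_N\ge0)$, identified with the Young diagram having these \emph{column} lengths. We write $\le$ for the dominance order on these sequences. Put $\rho=(N-1,\ldots,1,0)$, and picture $\lambda$ as $N$ beads, with bead $j$ at position $(\lambda+\rho)_j$.

A standard tableau $\T\in\std(\lambda)$ is recorded by the word $j_1\cdots j_n$, where $k$ lies in column $j_k$. It is a sequence of moves starting from $\rho$, in which move $k$ advances bead $j_k$ one step to an empty position. Let $b_\T(k)$ be the position from which this move starts. The content of $k$ is then $N-1-b_\T(k)$. We write $\s\unrhd\T$ if the shape of $\s|_{\le k}$ is $\le$ that of $\T|_{\le k}$ for all $k$. This is the usual dominance order on tableaux, and the row-reading tableau $\T^\lambda$ is its maximum on $\std(\lambda)$. If $\s\rhd\T$, then the word of $\s$ is lexicographically later than that of $\T$.

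\medskip
The Hecke algebra $H_n$ over $\OO$ has generators $T_k$ satisfying the braid relations and $(T_k-v)(T_k+v^{-1})=0$. Put $U_k=T_k+v^{-1}$, and let $*$ be the anti-involution fixing each $T_k$. For a composition $\alpha$, with $w_\alpha$ the longest element of $\mathfrak S_\alpha$, the \emph{symmetrizer} is
\[
x_\alpha=\sum_{w\in\mathfrak S_\alpha}v^{l(w)-l(w_\alpha)}T_w,\qquad x_\alpha^2=[\alpha]!\,x_\alpha,\qquad [\alpha]!=\prod_i[\alpha_i]! .
\]
Let $\{x_{\s\T}\}$ be Murphy's cellular basis \cite[Chapter 3]{Ma1}, formed from these $T_w$ and the row symmetrizers. The elements with more than $N$ columns span an ideal, and $A_n=A_n(v)$ is the quotient by it. We have $A_n\subseteq A_{n+1}$. For $N=2$ it is $\TL_n$ with loop parameter $v+v^{-1}$, see \cite{Ha}. The cell module $S^\lambda$ has basis $\{x_\T\}$ and an invariant form $\langle\,,\rangle$, and is generated by $x_{\T^\lambda}$. All modules are left modules unless stated otherwise.

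\section{The separated case}\label{sep}
We recall the seminormal theory of $A_n^K$ from \cite{Ma1,Ma2}. The Jucys-Murphy elements are $L_1=0$ and $L_{k+1}=T_kL_kT_k+v^{-1}T_k$. There are orthogonal idempotents $\EE_\T$ with sum $1$, on which $L_k$ has the eigenvalue $v^{c-1}[c]$, where $c$ is the content of $k$ in $\T$. Put $f_{\s\T}=\EE_\s x_{\s\T}\EE_\T$, $f_\T=\EE_\T x_\T$ and $\gamma_\T=\langle f_\T,f_\T\rangle$. The $f_\T$ form an orthogonal basis of $S^\lambda_K$, and
\begin{equation}\label{units}
f_{\s\T}f_{\U\W}=\delta_{\T\U}\gamma_\T f_{\s\W},\qquad f_{\s\T}f_\U=\delta_{\T\U}\gamma_\T f_\s,\qquad \EE_\T=f_{\T\T}/\gamma_\T .
\end{equation}
The change of basis is unitriangular:
\begin{equation}\label{tri}
x_\T=f_\T+\text{higher terms},\qquad x_{\s\T}=f_{\s\T}+\text{higher terms}.
\end{equation}
A higher term either has strictly smaller weight, or has the same weight and tableaux dominating the given ones. For $d\ne0$ put
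\[
h(d)=\frac{[d+1]}{[d]},\qquad g(d)=\begin{cases}1&\text{if }d<0,\\ h(d)h(-d)&\text{if }d>0.\end{cases}
\]
Young's seminormal form reads
\begin{equation}\label{YSF}
U_kf_\T=h(d)f_\T+g(d)f_{s_k\T},\qquad d=b_\T(k)-b_\T(k+1).
\end{equation}
Here $f_{s_k\T}=0$ if $s_k\T$ is not standard, that is if $d=\pm1$.

\begin{lemma}\label{gamma}
The scalar $\gamma_\T$ is a product over the moves of $\T$. A move of bead $j$, made when the beads stand at $b_1>\cdots>b_N$, contributes $\prod_{i<j}[b_i-b_j]/[b_i-b_j-1]$.
\end{lemma}
\begin{dem}
In $\T^\lambda$ a move of bead $j$ contributes $[j]$. This gives the product of the factorials of the row lengths, which is $\gamma_{\T^\lambda}$. If $d=-D<-1$ in \eqref{YSF}, self-adjointness of $U_k$ gives $\gamma_{s_k\T}=h(D)h(-D)\gamma_\T$. The stated product obeys the same recursion, since one factor changes from $[D]/[D-1]$ to $[D+1]/[D]$. Every standard tableau is reached from $\T^\lambda$ by such steps.
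\end{dem}

\begin{lemma}\label{symm}
Let $x$ be the symmetrizer on $a$ consecutive entries of $\s$. Let $V$ be the span of the $f_\T$ with $\T$ standard and obtained from $\s$ by permuting these entries. If two of the entries share a column, then $xV=0$. Otherwise $x$ has rank one on $V$, and the coefficient of $f_\T$ in $xf_\s$ is a product over the pairs $i<j$ of these entries. With $d=b_\s(i)-b_\s(j)$, a pair contributes $h(d)$ if its two nodes are filled in the same order in $\s$ and $\T$, and $g(d)$ if not.
\end{lemma}
\begin{dem}
The space $V$ is a skew Specht module, so the rank statements are Pieri's rule. Suppose the columns are distinct. For a pair of nodes put $D=|d|$, and call the pair inverted in $\T$ if its right-hand node is filled first. Let
\[
w=\sum_\T c_\T f_\T,\qquad c_\T=\prod_{\text{inverted in }\T}h(-D).
\]
The product vanishes for the nonstandard orders. From \eqref{YSF} and $h(D)+h(-D)=[2]$ we get $U_kw=[2]w$ for the generators involved. So $x$ is $[a]!$ times the orthogonal projection onto $w$.

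Let $\gamma$ be the norm of the tableau without inversions. Then $c_\T\gamma_\T=\gamma\prod_{\text{inverted in }\T}h(D)^{-1}$. The identity $\sum_{\sigma\in\mathfrak S_a}\prod_{i<j}h(b_{\sigma i}-b_{\sigma j})=[a]!$ of \cite[III (1.4)]{Mac} therefore gives $\langle w,w\rangle=\gamma[a]!\prod_{\text{all pairs}}h(D)^{-1}$. Hence
\[
xf_\s=\prod_{\text{not inverted in }\s}h(D)\cdot w,
\]
which is the assertion.
\end{dem}

\section{The unseparated case}\label{unsep}
We call $b_\T(k)\bmod\ell$ the \emph{residue} of $k$ in $\T$; this is a relabelling of the usual residue. A bead is on \emph{runner} $i$ if its position is congruent to $i$ modulo $\ell$. The residue sequence of a tableau determines the number of beads on each runner at each time.

The \emph{class idempotent} $e(\ii)$ is the sum of the $\EE_\T$ with residue sequence $\ii$. Eigenvalues of $L_k$ with different residues differ by a unit. By the Chinese remainder theorem $e(\ii)$ is therefore a polynomial in the $L_k$ over $\OO$, and lies in $A_n$.

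\begin{lemma}\label{lattice}
Suppose that $e=\sum_{\T\in C}\EE_\T$ lies in $A_n$. The elements $ex_{\s\T}e$ with $\s,\T\in C$ form an $\OO$-basis of $eA_ne$. A family in $eA_ne$ is an $\OO$-basis if and only if its matrix with respect to $\{f_{\s\T}\mid\s,\T\in C\}$ is square with determinant in $\OO^\times$. The analogous statements hold for $eS^\lambda$.
\end{lemma}
\begin{dem}
By \eqref{tri}, $ex_{\s\T}e$ is $f_{\s\T}$ plus higher terms. It is therefore also $x_{\s\T}$ plus higher Murphy basis elements, with coefficients in $\OO$. So these elements span a direct summand of $A_n$. Their $K$-span is $eA_n^Ke$, so this summand is $eA_ne$. Their matrix with respect to the $f_{\s\T}$ has determinant $1$, which gives the criterion. The proof for $eS^\lambda$ is the same.
\end{dem}

If $\omega$ is an $\ell$-core, no other diagram has the same multiset of residues. So $\zz_\omega=\sum_{\T\in\std(\omega)}\EE_\T$ is a central idempotent of $A_{|\omega|}$. The basis elements $\zz_\omega x_{\s\T}$ multiply through the Gram matrix of $S^\omega$. As they span a unital algebra, that matrix is invertible over $\OO$, and
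\begin{equation}\label{core}
\zz_\omega A_{|\omega|}\cong\operatorname{End}_\OO(S^\omega).
\end{equation}
The same argument applies to every weight when the quantum characteristic is infinite.

\medskip
From now on put $\kappa=(\ell-1)\rho$, $n_0=|\kappa|$, $\zz=\zz_\kappa$ and $n=n_0+\ell m$. The weight $\kappa$ is an $\ell$-core, with beads at $\ell\rho$. The weights of size $n$ with all beads on runner $0$ are the $\kappa+\ell\mu$ with $|\mu|=m$. The sum $\bb$ of the $\EE_\T$ of these shapes is a sum of class idempotents, and is central. We call $\bb A_n$ the \emph{Steinberg component}.

For $\U\in\std(\kappa)$ and $\s=j_1\cdots j_m\in\std(\mu)$ define
\[
\U\circ\s=\U\,j_1^{\,\ell}\cdots j_m^{\,\ell}\in\std(\kappa+\ell\mu),\qquad \ee=\sum_{\U,\s}\EE_{\U\circ\s},
\]
where the sum includes all $\mu$ of size $m$. We call the $m$ strings of $\ell$ entries the \emph{blocks}.

\begin{lemma}\label{class}
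The $\U\circ\s$ are exactly the standard tableaux that have shape $\kappa$ at time $n_0$ and continue with residues $(0,1,\ldots,\ell-1)^m$. In particular $\ee\in A_n$. Moreover $\gamma_{\U\circ\s}=\gamma_\U\gamma'_\s$.
\end{lemma}
\begin{dem}
At the start of a block all beads are on runner $0$. The bead that moves first is then the only one available for the residues $1,\ldots,\ell-1$. It can finish the block exactly when the position $\ell$ steps ahead of it is empty. Dividing all positions by $\ell$ gives the first claim. In Lemma \ref{gamma} the contribution of a block telescopes to $\prod_{i<j}[b_i-b_j]/[b_i-b_j-\ell]$, which is the corresponding factor of $\gamma'_\s$.
\end{dem}

A \emph{run} is a string of consecutive entries of equal residue. The next lemma gives the usual nil-Hecke idempotent in our notation.

\begin{lemma}\label{nil}
Let $e$ be a sum of class idempotents, in each of which $k+1,\ldots,k+a$ form a run, and let $x$ be the symmetrizer on the run. All $a!$ orderings of the run are standard, and $x$ commutes with $e$. There is $y\in e\,\OO[L_{k+1},\ldots,L_{k+a}]$ with $xyx=xe$. Thus $xy$ is an idempotent, of rank one on the span of each set of $a!$ orderings.
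\end{lemma}
\begin{dem}
The run moves distinct beads whose positions differ by multiples of $\ell\ge2$. This gives the first two claims. For $i<j$ in the run put $Q_{ij}=v^{-1}+vL_j-v^{-1}L_i$. On $f_\T$, the quotient of the eigenvalues of $Q_{ij}$ and $L_j-L_i$ is $h(d)$, where $d=b_\T(i)-b_\T(j)$. The eigenvalue of $Q_{ij}$ is a power of $v$ times the unit $[d+1]$. So $eQ_{ij}$ is invertible in $e\,\OO[Q_{ij}]$. Put
\[
y=e\prod_{j=1}^aL_{k+j}^{\,j-1}\prod_{i<j}Q_{ij}^{-1}.
\]
On the span of the orderings $x$ has rank one, so $xyx=\operatorname{tr}(xy)x$ there. If $z_1,\ldots,z_a$ are the eigenvalues of the $L_{k+j}$, then Lemma \ref{symm} and the Vandermonde determinant give
\[
\operatorname{tr}(xy)=\sum_{\sigma\in\mathfrak S_a}\frac{\prod_jz_{\sigma j}^{\,j-1}}{\prod_{i<j}(z_{\sigma j}-z_{\sigma i})}=1 .
\]
\end{dem}

\section{Seminormal form for $\ee A_n\ee$}\label{semi}
By \eqref{units} and Lemma \ref{class} there is an isomorphism of $K$-algebras
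\[
\Theta:\zz A_{n_0}^K\otimes (A'_m)^K\longrightarrow\ee A_n^K\ee,\qquad f_{\U\W}\otimes f'_{\s\T}\mapsto f_{\U\circ\s,\W\circ\T}.
\]
It is compatible with the isometry $f_\U\otimes f'_\s\mapsto f_{\U\circ\s}$ of modules. By \eqref{YSF} we have $\Theta(a\otimes1)=a\ee$. Put $\iota(a)=\Theta(\zz\otimes a)$, so that
\begin{equation}\label{idem}
\iota(\EE'_\s)=\sum_{\U\in\std(\kappa)}\EE_{\U\circ\s}.
\end{equation}
To show that $\Theta$ is defined over $\OO$ we use the elements
\[
\psi_k=\sum_\ii e(s_k\ii)U_ke(\ii)=\psi_k^*\in A_n .
\]
Modulo $\m$ they are the KLR-generators of \cite{BK}, up to invertible polynomials in the $L_j$. If $k$ and $k+1$ have equal residues in $\T$, then $\psi_kf_\T=U_kf_\T$. Otherwise $\psi_kf_\T=g(d)f_{s_k\T}$, with $d$ as in \eqref{YSF}.

\medskip
A composition $\alpha$ of $m$ divides the blocks into consecutive \emph{groups}. In each group, of size $a$ say, reorder the residues from $(0,1,\ldots,\ell-1)^a$ to the $\ell$ runs $0^a1^a\cdots(\ell-1)^a$ by the shortest permutation. Let $e_\alpha$ be the sum of the $\EE_\T$ such that $\T$ has shape $\kappa$ at time $n_0$ and continues with the reordered residues. Let $\Psi_\alpha\in e_\alpha A_n\ee$ be the product of the $\psi_k$ along a reduced expression for the permutation, multiplied by $\ee$. Let $M_\alpha$ be $e_\alpha$ times the symmetrizers on all these runs.

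\begin{theorem}\label{key}
For every composition $\alpha$ of $m$ we have $\iota(x'_\alpha)=\Psi_\alpha^*M_\alpha\Psi_\alpha$.
\end{theorem}
\begin{dem}
We apply both sides to $f_{\U\circ\s}$. Every factor of $\Psi_\alpha$ exchanges different residues, and so produces at most one term.

Suppose that two blocks of a group lie in one column. The reordering puts the first node of the lower block before the last node of the upper block. The result is not standard, so the right side is zero. The left side is zero by Lemma \ref{symm}.

Suppose now that each group moves distinct beads. The only restriction on interleaving their moves is that a bead cannot make its last move before a bead $\ell$ positions ahead of it has made its first. So the reordered tableau is standard. Note also that along a reduced expression two nodes change order at most once. Hence, if both ends are standard, so are all the intermediate tableaux.

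Next $M_\alpha$ permutes the entries within each run, and $\Psi^*_\alpha$ restores the original residue sequence. By Lemma \ref{class} the surviving terms are the $f_{\U\circ\T}$ with $\T$ standard and obtained from $\s$ by permuting within groups. Such a term arises in just one way, by using the same permutation in all $\ell$ runs of a group. By Lemma \ref{symm} its coefficient is a product over the pairs of blocks $i<j$ in a common group.

Fix such a pair, put $d=b_\s(i)-b_\s(j)$ and $D=\ell d$, and number the nodes of the two blocks by $0\le a,c<\ell$. Node $a$ of block $i$ and node $c$ of block $j$ have position difference $D+a-c$, and $\Psi_\alpha$ exchanges them exactly when $a>c$. If the blocks keep their order, $\Psi_\alpha^*$ undoes these exchanges. Since $g(y)g(-y)=h(y)h(-y)=h(y)/h(y-1)$ for $y\neq0,1$, the pair contributes
\begin{equation}\label{tele}
h(D)^\ell\prod_{a>c}h(D+a-c)h(-D-a+c)=\prod_{a=0}^{\ell-1}h(D+a)=\frac{[D+\ell]}{[D]}=h'(d).
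\end{equation}
If the blocks change order, every pair $(a,c)$ is exchanged once, and the contribution is $\prod_{a,c}g(D+a-c)$. For $d<0$ this is $1$. For $d>0$ it is the product of the left sides of \eqref{tele} for $D$ and $-D$, that is $h'(d)h'(-d)$. In both cases it equals $g'(d)$. By Lemma \ref{symm} we have obtained the coefficient of $f'_\T$ in $x'_\alpha f'_\s$.
\end{dem}

For $1\le i<m$ put $I=n_0+i\ell$ and $R_c=U_{I-c+1}U_{I-c+3}\cdots U_{I+c-1}$. Define
\begin{equation}\label{cable}
\mathbb U_i=R_1\cdots R_{\ell-1}R_\ell R_{\ell-1}\cdots R_1 .
\end{equation}
For $N=2$ this is the $\ell$-fold cable of a cup and a cap. Replacing each $U_k$ by $\psi_k$ gives the \emph{diamond} $\mathbb D_i$.

\begin{theorem}\label{iso}
The map $\Theta$ restricts to an isomorphism of $\OO$-algebras
\[
\zz A_{n_0}\otimes A_m(v^\ell)\cong\ee A_n(v)\ee,\qquad\text{with}\qquad \iota(U'_i)=\mathbb D_i\ee=\ee\,\mathbb U_i\,\ee .
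\]
The map $f_\U\otimes f'_\s\mapsto f_{\U\circ\s}$ restricts to an isometry $S^\kappa\otimes S'^{\mu}\cong\ee S^{\kappa+\ell\mu}$.
\end{theorem}
\begin{dem}
Take $\alpha=(1^{i-1},2,1^{m-i-1})$. Theorem \ref{key} gives $\iota(U'_i)=\mathbb D_i\ee\in A_n$. Hence $\Theta$ maps $\zz A_{n_0}\otimes A'_m$ into $\ee A_n\ee$. The basis $\zz x_{\U\W}\otimes x'_{\s\T}$ has determinant $1$ with respect to the seminormal basis, and so does its image. By Lemma \ref{lattice} the image is a basis.

The module $S^\kappa\otimes S'^\mu$ is generated by $f_{\T^\kappa}\otimes f'_{\T^\mu}$. The tableau $\T=\T^\kappa\circ\T^\mu$ is lexicographically last among the $\U\circ\s$ of its shape, so $f_\T=\ee x_\T$ is integral. Thus $S^\kappa\otimes S'^\mu$ maps into $\ee S^{\kappa+\ell\mu}$, and onto it by Lemma \ref{lattice}.

It remains to compare $\mathbb D_i$ with $\mathbb U_i$. Apply $R_1,\ldots,R_\ell$ in turn to $f_{\U\circ\s}$, where blocks $i$ and $i+1$ form the word $j^\ell k^\ell$. If $j=k$, then $R_1$ and $\Psi_\alpha$ both give zero. Otherwise, inductively, $R_c$ meets the word $j^{\ell-c}(jk)^ck^{\ell-c}$ and acts on its $c$ middle pairs. A generator kills a word with equal letters in its two places. Reading from the left, we see that the only term surviving $R_{c+1}$ is the one in which all $c$ pairs were exchanged. Hence $R_\ell\cdots R_1\ee=R_\ell\Psi_\alpha$. This identity and its image under $*$ give $\ee\mathbb U_i\ee=\Psi_\alpha^*R_\ell\Psi_\alpha=\iota(U'_i)$.
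\end{dem}

For example, $\operatorname{Mat}_2(\Z_{(2)}\mathfrak S_3)$ is a corner algebra of the three-column quotient of $\Z_{(2)}\mathfrak S_9$.

\medskip
The idempotent $\ee$ can kill simple modules of the Steinberg component. To see all of them we use the Schur algebra $\operatorname{End}_{H'_m}(\bigoplus_\alpha x'_\alpha H'_m)$, where $\alpha$ runs over the compositions of $m$. We recall three facts from \cite[Chapter 4]{Ma1}. Evaluation at $x'_\alpha$ identifies its $(\beta,\alpha)$-part with $x'_\beta H'_m\cap H'_mx'_\alpha$, and composition through $\beta$ becomes $(a,b)\mapsto ab/[\beta]'!$. The cellular basis of this part consists of combinations of Murphy basis elements, with unit coefficients and disjoint supports. Over a field every cell has a simple module.

Let $\mathcal S$ be the quotient by the cells with more than $N$ columns; for $N\ge m$ it is the whole Schur algebra. By the second fact its $(\beta,\alpha)$-part is $\mathcal S_{\beta\alpha}=A'_m\cap x'_\beta(A'_m)^Kx'_\alpha$.

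\begin{theorem}\label{schur}
The Steinberg component $\bb A_n$ is Morita equivalent to $\mathcal S$ over $\OO$.
\end{theorem}
\begin{dem}
A tableau occurring in $e_\alpha$ is given by $\U\in\std(\kappa)$, the sets $J_1,J_2,\ldots$ of beads moved in the groups, and an ordering of each run. The only condition is that listing each $J_i$ increasingly gives a standard word $\s_J$ of length $m$. By Lemma \ref{symm}, the ranks of $M_\alpha$ and of $\iota(x'_\alpha)$ on $S_K^\lambda$ both equal the number of pairs $(\U,J)$ of shape $\lambda$. Theorem \ref{key} therefore shows that
\begin{equation}\label{bij}
M_\beta A_n^KM_\alpha\longrightarrow\iota(x'_\beta)A_n^K\iota(x'_\alpha),\qquad a\mapsto\Psi_\beta^*a\Psi_\alpha
\end{equation}
is bijective. From $(x'_\beta)^2=[\beta]'!\,x'_\beta$ we then get
\begin{equation}\label{digon}
M_\beta\Psi_\beta\Psi^*_\beta M_\beta=[\beta]'!\,M_\beta .
\end{equation}

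We claim that \eqref{bij} maps $M_\beta A_nM_\alpha$ onto the intersection of its target with $A_n$. By Theorem \ref{iso} this intersection is $\Theta(\zz A_{n_0}\otimes\mathcal S_{\beta\alpha})$. Let $\T(\U,J)$ be the tableau of $e_\beta$ with data $(\U,J)$ in which each run is in decreasing column order. It is the most dominant tableau with these data. We have
\[
\Psi_\beta^*M_\beta f_{\T(\U,J)}=f_{\U\circ\s_J}+\text{lexicographically later terms},
\]
because every exchange leading to $\U\circ\s_J$ has $d<0$, and $\s_J$ is the earliest of its reorderings.

A tableau of $e_\beta$ strictly dominating $\T(\U,J)$ has different data $(\W,\tilde J)$. Either $\W\rhd\U$, or $\W=\U$ and the first $\tilde J_i$ differing from $J_i$ is componentwise at least $J_i$ when both are sorted. In either case it contributes only terms later than $\U\circ\s_J$. The same applies on the right. By \eqref{tri}, the image of $M_\beta x_{\T(\U,J),\T(\W,J^\dagger)}M_\alpha$ is thus $x_{\U\circ\s_J,\W\circ\s_{J^\dagger}}$ plus terms that have smaller weight or are lexicographically later. These images span a direct summand of $A_n$ of the required rank, which proves the claim.

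By Lemma \ref{nil} there are $y_\alpha$ with $M_\alpha y_\alpha M_\alpha=M_\alpha$. Put $\epsilon_\alpha=M_\alpha y_\alpha$. The map $a\mapsto aM_\alpha$ is a bijection from $\epsilon_\beta A_n\epsilon_\alpha$ to $M_\beta A_nM_\alpha$. By the claim and \eqref{digon}, the maps $a\mapsto\Theta^{-1}(\Psi_\beta^*aM_\alpha\Psi_\alpha)$ form an algebra isomorphism
\[
\bigoplus_{\alpha,\beta}\epsilon_\beta A_n\epsilon_\alpha\cong\zz A_{n_0}\otimes\mathcal S .
\]
Modulo $\m$ the right side has one simple module for each weight of size $m$, and $\bb A_n$ has at most that many. So no simple module of $\bb A_n$ is killed by all the $\epsilon_\alpha$. By Nakayama's lemma they generate $\bb A_n$ as an ideal, and \eqref{core} finishes the proof.
\end{dem}

\section{Primitive idempotents}\label{prim}
In this section modules are taken over an algebraic closure $\bar\Bbbk$, and idempotents are tested after reduction to $\bar\Bbbk$. Let $D^\lambda$ be the quotient of $S^\lambda$ by the radical of its form; it is simple or zero. An idempotent $\phi$ has \emph{type} $\lambda$ if $D^\lambda$ is the only simple module that it does not kill. It is then primitive exactly when $\dim\phi D^\lambda=1$. With $\chi_\lambda$ the Schur polynomial in $z=(z_1,\ldots,z_N)$, put
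\[
\ch\phi=\sum_\lambda\dim(\phi S^\lambda)\,\chi_\lambda=\sum_\lambda\dim(\phi D^\lambda)\,\tau_\lambda,\qquad \tau_\lambda=\sum_{\pi\le\lambda}[S^\pi:D^\lambda]\,\chi_\pi .
\]
Fix a rank one idempotent $\zeta$ of the matrix algebra $\zz A_{n_0}$. By Theorem \ref{iso}, $\phi\mapsto\zeta\iota(\phi)$ preserves primitivity. The same theorem and Weyl's formula give
\begin{equation}\label{twist}
\ch(\zeta\iota(\phi))=\sum_\mu\dim(\phi S'^\mu)\chi_{\kappa+\ell\mu}=\chi_\kappa(z)\,(\ch\phi)(z^\ell).
\end{equation}

Let $\HH_r$ be the affine Hecke algebra over $\bar\Bbbk$, degenerate if $v^2=1$ in $\Bbbk$. It maps to the reduction of $A_{n+r}$ through the $T_k$ and $L_k$ with $k>n$, and commutes with $A_n$. The formal character of a module lists the residue sequences of its generalized eigenspaces, with multiplicity. We use the following standard results, see \cite{GV}, \cite[Chapters 4 and 5]{Kl} and, in KLR form, \cite{KL}.
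\begin{description}
\item[(K1)] The formal characters of the simple modules are linearly independent. The formal character of an induced module is the shuffle product.
\item[(K2)] Let $D$ be a simple $\HH_{k+a}$-module with no residue sequence ending in $i^{a+1}$. The part of $D$ ending in $i^a$ is zero or $D_0\boxtimes K(i^a)$, where $D_0$ is a simple $\HH_k$-module that determines $D$. Here $K(i^a)$ is the unique simple module with sequence $i^a$, and has dimension $a!$. The same holds for the beginnings of sequences.
\end{description}
Let $F_{\pi/\lambda}$ be the sum of the residue sequences of the standard tableaux of skew shape $\pi/\lambda$. Cut the tableaux of shape $\pi$ at time $n$, and apply (K1) to the part of $S^\pi$ with any given final $r$ residues. For an idempotent $\phi$ of $A_n$ this shows that
\begin{equation}\label{branch}
\text{the $\HH_r$-module $\phi S^\pi$ has formal character }\sum_\lambda\dim(\phi S^\lambda)F_{\pi/\lambda}.
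\end{equation}

Let $\nu$ be a weight of size $r$, and put $a_i=\#\{j\mid\nu_j>i\}$. Let $e^\nu\in A_{n+r}$ be the sum of the $\EE_\T$ such that $\T$ has all beads on runner $0$ at time $n$ and ends with the runs $0^{a_0}1^{a_1}2^{a_2}\cdots$. Let $\epsilon^\nu$ be the product of $e^\nu$ and the idempotents of Lemma \ref{nil} for these runs. Both commute with $A_n$. So we have non-unital homomorphisms
\[
\jmath,\ \jmath^\circ:A'_m\to A_{n+r},\qquad \jmath(a)=\iota(a)e^\nu,\qquad\jmath^\circ(a)=\zeta\iota(a)\epsilon^\nu .
\]
Each run moves distinct beads. Hence a tableau of $e^\nu$ with shape $\lambda$ at time $n$ has final shape $\le\lambda+\nu$. Equality is attained by moving beads $1,\ldots,a_i$ in run $i$. By \eqref{branch}, if $\phi\in\bb A_n$ has type $\lambda$, then $\chi_{\lambda+\nu}$ is the highest term of $\ch(\phi e^\nu)$. Therefore
\begin{equation}\label{top}
\phi\, e^\nu D^{\lambda+\nu}\ne0 .
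\end{equation}
We call $\nu$ \emph{$\ell$-narrow} if $\nu_1-\nu_N<\ell$.

\begin{lemma}\label{narrow}
Let $\nu$ be $\ell$-narrow and let $\phi\in A'_m$ be an idempotent of type $\mu$. Then $\jmath(\phi)$ has type $\kappa+\ell\mu+\nu$. If $\phi$ is primitive, then $\jmath^\circ(\phi)$ is primitive of that type.
\end{lemma}
\begin{dem}
For $\nu=0$ this follows from Theorem \ref{iso} and \eqref{twist}. We add the runs one at a time. Before run $i$, where $i<\nu_1$, the beads lie on the runners $\min(\nu_j,i)$. As $i+1-\ell<\nu_N$, runner $i+1$ is empty. After the run it holds exactly $a_i$ beads, so no tableau with this distribution of beads ends in $i^{a_i+1}$.

Thus (K2) applies to every simple module $D$ that the new idempotent does not kill. Its $D_0$ must be the unique simple module not killed by the previous idempotent, so there is at most one such $D$. By \eqref{top} there is one, with the stated label. The idempotent of Lemma \ref{nil} cuts out the fraction $1/a_i!$ of the relevant part of each Specht module, so it has rank one on $K(i^{a_i})$. Hence primitivity is preserved.
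\end{dem}

Put $\ell_0=\ell$, $\ell_i=\ell'$ for $i\ge1$, and $q_i=\ell_0\cdots\ell_{i-1}$, with $q_0=1$. If $p=0$ we take $k\le1$ below, and regard every weight as an $\infty$-core.

\begin{theorem}\label{main}
Suppose that
\[
\lambda+\rho=\nu^0+q_1\nu^1+\cdots+q_{k-1}\nu^{k-1}+q_k(\omega+\rho),
\]
where $\nu^i$ is an $\ell_i$-narrow weight and $\omega$ is an $\ell_k$-core. Put $\lambda^k=\omega$ and $\lambda^i=(\ell_i-1)\rho+\ell_i\lambda^{i+1}+\nu^i$. Let
\[
\jmath_i,\ \jmath_i^\circ:A_{|\lambda^{i+1}|}(v^{q_{i+1}})\to A_{|\lambda^i|}(v^{q_i})
\]
be the maps attached to $\nu^i$. Then $\jmath_0\cdots\jmath_{k-1}(\zz_\omega)$ is a sum of seminormal idempotents, is defined over $\OO$, and has type $\lambda$. If $\zeta_\omega$ is a rank one idempotent in the matrix algebra of $\omega$, then $\jmath_0^\circ\cdots\jmath_{k-1}^\circ(\zeta_\omega)$ is primitive of type $\lambda$.
\end{theorem}
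\begin{dem}
The parameter $v^{q_i}$ has quantum characteristic $\ell_i$, and $\lambda^0=\lambda$. By \eqref{idem}, $\jmath_i$ sends $\EE_\s$ to the sum of the $\EE_\T$ such that $\T$ begins with some $\U\circ\s$ and ends with the runs of $\nu^i$. Now start from \eqref{core} and apply Lemma \ref{narrow} $k$ times.
\end{dem}

For digits that are not narrow we have the following.

\begin{theorem}\label{general}
Let $\nu$ be any weight of size $r$. Then $L^\nu=\zeta D^{\kappa+\nu}$ is a simple $\HH_r$-module. For any $m$, choose an idempotent $\epsilon$ in the image of $\HH_r$ in the reduction of $A_{n+r}$ such that $\dim\epsilon M=[M:L^\nu]$ for all modules $M$ of this image. Then for every idempotent $\phi$ in the reduction of $A'_m$,
\[
\ch(\zeta\iota(\phi)\epsilon)=\tau_{\kappa+\nu}(z)\,(\ch\phi)(z^\ell).
\]
If $\phi$ is primitive of type $\mu$, then $\zeta\iota(\phi)\epsilon$ is primitive if and only if $\tau_{\kappa+\nu}(z)\tau'_\mu(z^\ell)=\tau_{\kappa+\nu+\ell\mu}(z)$.
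\end{theorem}
\begin{dem}
Like every core, $\kappa$ is built from the empty diagram by repeatedly adding all addable nodes of one residue. Let $\ii=i_1^{c_1}i_2^{c_2}\cdots$ be the resulting sequence. A tableau beginning with the first $j-1$ runs of $\ii$ cannot continue with $i_j^{c_j+1}$. So we may apply (K2) repeatedly at the beginning of the sequences of a simple $A_{n_0+r}$-module $D$. This shows that $e(\ii)D$ is zero or a sum of $\prod c_j!$ copies of a simple $\HH_r$-module that determines $D$. Now $e(\ii)$ has rank $\prod c_j!$ in $\zz A_{n_0}$. Hence $\zeta D$ is zero or simple, and in the latter case it determines $D$. By \eqref{top}, $L^\nu\ne0$. This proves that $\ch(\zeta\epsilon)=\tau_{\kappa+\nu}$ when $m=0$.

For $\eta\in\Z_{\ge0}^N$ of size $r$, let $F_\eta$ be the shuffle product of the sequences $(0,1,\ldots,\eta_j-1)$, and put $F_\eta=0$ for other $\eta$. It is the formal character of an induced module. Let $\theta_\eta$ be the multiplicity of $L^\nu$ in it. By (K1), $\theta=\sum\theta_\eta z^\eta$ is symmetric.

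If all beads of $\lambda$ are on runner $0$, then $F_\eta$ lists the ways of advancing them by $\eta$ with collisions allowed. Exchanging the labels of two beads after the first collision preserves the residue sequence. The reflection principle therefore gives
\[
F_{\pi/\lambda}=\sum_{\sigma\in\mathfrak S_N}\operatorname{sgn}(\sigma)F_{\sigma(\pi+\rho)-(\lambda+\rho)} .
\]
So the multiplicity of $L^\nu$ in $F_{\pi/\lambda}$ is $\sum_\sigma\operatorname{sgn}(\sigma)\theta_{\sigma(\pi+\rho)-(\lambda+\rho)}$. By Weyl's formula this is the coefficient of $\chi_\pi$ in $\theta\chi_\lambda$. By \eqref{branch}, multiplying an idempotent of the Steinberg component by $\epsilon$ thus multiplies its character by $\theta$, which is independent of $m$. The case $m=0$ gives $\theta\chi_\kappa=\tau_{\kappa+\nu}$, and \eqref{twist} gives the formula. The last assertion follows by considering the highest term.
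\end{dem}

For $v=1$ in $\Bbbk$, $\tau_\lambda$ is the character of the indecomposable tilting module $T(\lambda)$ of $GL_N$ \cite{Do,Er}, and the last condition is Donkin's tensor product formula. It holds when $p\ge2N-4$ and $\nu_j-\nu_{j+1}<p$ for all $j<N$, by \cite{Do} and \cite{BNPS}. In that range the recursion therefore works for all restricted digits.

\section{The trivial module}\label{triv}
In this section $n$ is arbitrary. The trivial module is the one on which all $U_k$ act as zero; it belongs to the tableau $1^n$.

Let first $N=2$. Write $n+1=a_0+a_1q_1+\cdots+a_kq_k$ with $0\le a_i<\ell_i$ and $a_k\ne0$. Let $C_n$ be the set of words
\[
1^{a_kq_k-1}\,j_{k-1}^{\,a_{k-1}q_{k-1}}\cdots j_1^{\,a_1q_1}\,j_0^{\,a_0},\qquad j_i\in\{1,2\}.
\]
A standard word $\T$ defines a half-diagram over $K$ as follows. A string of $1$'s adds that many strands and puts a Jones-Wenzl idempotent on all free strands. A string of $2$'s bends that many of the rightmost free strands back to the boundary. Gluing the half-diagram to its reflection and normalizing gives a nonzero idempotent $P_\T$, see \cite{CH} and \cite[section 3]{OR}. Up to mirror image and the sign convention for the loop parameter, the $(\ell,p)$-Jones-Wenzl idempotent of \cite{MS,STWZ} is $\sum_{\T\in C_n}P_\T$, reduced modulo $\m$.

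\begin{theorem}\label{JW}
Let $\jmath_i$ be the embeddings of Theorem \ref{main} for $\nu^i=(a_i,0)$ and $\omega=(a_k-1,0)$. For every $\ell\ge2$ and $p\ge0$ we have, over $\OO$,
\[
\jmath_0\cdots\jmath_{k-1}(\JW_{a_k-1})=\sum_{\T\in C_n}\EE_\T=\sum_{\T\in C_n}P_\T .
\]
Its reduction is a primitive idempotent for the trivial module.
\end{theorem}
\begin{dem}
The Steinberg weights and $\omega$ each have one standard tableau, and all runs have length one. So $\jmath_i^\circ=\jmath_i$ and $\zeta_\omega=\zz_\omega=\JW_{a_k-1}$. The map $\jmath_i$ repeats each letter of a word $\ell_i$ times, prefixes $1^{\ell_i-1}$, and appends $1^{a_i}$ or $2^{a_i}$. This gives the first equality, and Theorem \ref{main} gives primitivity.

The second equality is the known identity $P_\T=\EE_\T$, proved for $v=1$ in \cite{OR}. Here is an argument for all $v$. By absorption, the part of the half-diagram attached to the first $c$ boundary points ends in $\JW_d$, where $d$ is the difference of the column lengths of $\T|_{\le c}$. So $P_\T$ is fixed on both sides by the central idempotent of $\TL_c^K$ belonging to that shape. The product of these idempotents over all $c$ is $\EE_\T$. Hence $P_\T\in K\EE_\T$, and $P_\T=\EE_\T$.
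\end{dem}

\begin{theorem}\label{trunc}
Let $N=2$ and $n=\ell-1+\ell m+r$ with $0\le r<\ell$. Let $\jmath$ be attached to $\nu=(r,0)$, so that $\bar\ee=\jmath(1)$ is the class idempotent of $1^n$. Then $\jmath(U'_i)=\bar\ee\,\mathbb U_i\bar\ee$, and
\[
\bar\ee\,\TL_n\bar\ee=\begin{cases}\jmath(\TL'_m)&\text{if }r=0,\\ \jmath(\TL'_m)\oplus\jmath(\TL'_m)L_{n-r+1}&\text{if }r>0.\end{cases}
\]
For $\OO=\Z_{(p)}$, $v=1$ and $p$ odd, $\jmath$ agrees modulo $p$ with the map $\iota_{KLR}$ of \cite{OR}, and its image modulo $p$ is the degree zero part of $\bar\ee\,\TL_n^{\mathbb F_p}\bar\ee$.
\end{theorem}
\begin{dem}
The formula for $\jmath(U'_i)$ and the case $r=0$ follow from Theorem \ref{iso}. Let $r>0$. The class consists of the words $\s^j=(1^{\ell-1}\circ\s)j^r$ with $j=1,2$. Let $D\in\ell\Z$ be the distance between the two beads at time $n-r$. By \eqref{units} and Lemma \ref{gamma},
\[
\jmath(f'_{\s\T})=f_{\s^1\T^1}+\frac{[D-r]}{[D]}f_{\s^2\T^2}.
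\]
The eigenvalues of $L_{n-r+1}$ on these two terms differ by a unit times $[D]$. So the matrix of $\jmath(f'_{\s\T})$ and $\jmath(f'_{\s\T})L_{n-r+1}$ has determinant a unit times $[D-r]$, which is a unit. Passing to the Murphy basis of $\TL'_m$ does not change the total determinant, and Lemma \ref{lattice} gives the decomposition.

By \cite[Theorem 6.1]{OR}, $\iota_{KLR}(U'_i)$ acts like $\jmath(U'_i)$, except that the coefficients $g(-d)$ and $g(d)$, for $d>0$, are multiplied by $X$ and $X^{-1}$ respectively. Here
\[
X=\prod_{b=1}^{p-1}\frac{pd+b}{pd-b}=\frac{G(-d)}{G(d)},\qquad G(y)=\prod_{b=1}^{p-1}\Bigl(1-\frac{py}{b}\Bigr).
\]
Thus $\iota_{KLR}=\mathbf g^{-1}\jmath(\cdot)\mathbf g$ with $\mathbf g=\jmath\bigl(\prod_{i<j}G(L'_j-L'_i)\bigr)$, and $\mathbf g\equiv\bar\ee$ modulo $p$. Finally, the KLR diamonds have degree $0$, whereas $L_{n-r+1}\bar\ee$ differs by a scalar multiple of $\bar\ee$ from a dot, which has degree $2$. The decomposition now identifies the degree zero part.
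\end{dem}

For two columns, the weight $(n,0)$ lies above the Steinberg weight as soon as $n\ge\ell-1$. For more columns $(n,0,\ldots,0)-\kappa$ is never a weight, and Theorem \ref{JW} has no literal analogue.

\begin{theorem}\label{counter}
Let $N\ge3$, $p\ne2$ and $n=3\ell-1$. No sum of seminormal idempotents lies in $A_n$ and reduces to a primitive idempotent for the trivial module.
\end{theorem}
\begin{dem}
Suppose that $E=\sum_{\T\in C}\EE_\T$ is such a sum. Passing to a quotient we may assume $N=3$. As $E$ commutes with the class idempotents, $C$ is contained in the class of $1^n$, and it contains $1^n$. Moving the beads from $(2,1,0)$ shows that this class has five members. They are $1^{\ell-1}$ followed by
\[
\T_0:\ 1^\ell\,1^\ell,\qquad \T_1:\ 1^\ell\,2^\ell,\qquad \T_2:\ 1^\ell\,2^{\ell-1}3,\qquad \T_3:\ 2^{\ell-1}3\,1^\ell,\qquad \T_4:\ 2^{\ell-1}3\,1^{\ell-1}2 .
\]
Let $\mathbb D$ be the diamond on the last two strings of $\ell$ entries. It kills $f_{\T_0}$. Hence $E\mathbb DE$ is nilpotent modulo $\m$, and its trace on every $S^\lambda$ lies in $\m$. This trace is the sum of the diagonal coefficients of $\mathbb D$ at the tableaux in $C\cap\std(\lambda)$.

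A diagonal coefficient arises only by making no exchange in the middle row of the diamond. If the moves of the two strings start at $b_0,\ldots,b_{\ell-1}$ and $\tilde b_0,\ldots,\tilde b_{\ell-1}$, then for $\T_1,\T_2,\T_3$ it equals
\[
\prod_ah(b_a-\tilde b_a)\prod_{a>c}h(b_a-\tilde b_c)h(\tilde b_c-b_a).
\]
For $\T_1$ the positions are $(\ell+1,\ldots,2\ell)$ and $(1,\ldots,\ell)$. For $\T_2$ the second list is $(1,\ldots,\ell-1,0)$. For $\T_3$ the two lists of $\T_2$ are interchanged. Telescoping as in \eqref{tele} gives, respectively,
\[
v^\ell+v^{-\ell},\qquad\frac{[2\ell+1]}{[\ell+1]},\qquad\frac1{[\ell+1]} .
\]
Modulo $\m$ the first is $\pm2$, and the other two are equal and nonzero. Among the five tableaux only $\T_2$ and $\T_3$ share a shape. Since $p\ne2$, none of $\T_1,\T_2,\T_3$ lies in $C$.

Let $Y$ be the $H_n$-lattice induced from the trivial module of the parabolic subalgebra of type $(2\ell-1,\ell-1,1)$. The constituents of $Y_K$ have column lengths dominating this sequence. So $Y$ is an $A_n$-module, and the shape $(2\ell-2,\ell,1)$ of $\T_4$ does not occur in it. Thus $E$ acts on $Y$ as
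\[
\EE_{\T_0}=\Bigl(\sum_wv^{-2l(w)}\Bigr)^{-1}\sum_w(-v)^{-l(w)}T_w .
\]
In the coset basis of $Y$, the diagonal coefficient of this element at the generator is a unit times $[2\ell-1]!\,[\ell-1]!/[3\ell-1]!$. This is a unit times $1/[2\ell]$, which is not in $\OO$. That contradicts $E\in A_n$.
\end{dem}

\end{document}
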